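\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathscr{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\title[The Second-Type Locus of a Smooth Cubic]{The Fundamental Group of the Second-Type Locus of Any Smooth Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
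We give a short proof of Gounelas's theorem that the surface of second-type lines on a general cubic fourfold has fundamental group \(\ZZ/2\), with universal cover given by the ramification points of the Gauss map. The proof uses nothing about the smoothness, irreducibility or dimension of this locus, and applies to every smooth cubic of dimension at least four.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let \(X\subset\PP(V)\) be a smooth complex cubic hypersurface of dimension \(n\ge3\). The normal bundle of a line \(L\subset X\) is a subbundle of \(\OO_L(1)^{\oplus n}\) of rank \(n-1\) and degree \(n-3\). This leaves two possible splittings, which go back to Clemens and Griffiths \cite[Section~6]{CG}:
\begin{align*}
N_{L/X}&\simeq\OO_L(1)^{\oplus(n-3)}\oplus\OO_L^{\oplus2}&&\text{(first type)},\\
N_{L/X}&\simeq\OO_L(1)^{\oplus(n-2)}\oplus\OO_L(-1)&&\text{(second type)}.
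\end{align*}
Denote by \(S\subset\Gr(2,V)\) the locus of second-type lines and by \(\gamma\) the Gauss map of \(X\). Set
\[
\widetilde S=\{(L,r)\in S\times X\mid r\in L\text{ is a ramification point of }\gamma|_L\},
\]
with projection \(p\colon\widetilde S\to S\).

For a general cubic fourfold, Amerik showed that \(S\) is a smooth surface \cite[Lemma~1]{Amerik}. Huybrechts showed that it is irreducible and that \(p\) is a connected \'etale double cover \cite[Proposition~6.4.8 and Remark~6.4.9]{Huybrechts}. Building on these results, Gounelas recently proved that \(\widetilde S\) is simply connected, so that \(\pi_1(S)\simeq\ZZ/2\) \cite[Theorem~A]{Gounelas}. We give a simpler proof, which also removes the assumption that \(X\) is general.

\begin{thmAlph}\label{thm:main}
Let \(X\) be any smooth cubic hypersurface of dimension \(n\ge4\). Then \(S\) is connected,
\[
\pi_1(S)\simeq\ZZ/2,
\]
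and \(p\colon\widetilde S\to S\) is the universal cover.
\end{thmAlph}

This includes cubics for which \(S\) is singular, such as the Fermat fourfold, where \(S\) has \(55\) components \cite[Theorem~A]{GK}.

Let \(G\) be the symmetric trilinear form of \(X\). We take from \cite{Gounelas} the set
\[
Z=\{([x],[y])\in X\times X\mid G(x,y,-)=0\}
\]
and the idea of comparing it with \(X\times X\) by the Lefschetz theorem. The same equations on \(\PP(V)\times\PP(V)\), and the free involution exchanging the factors, appear earlier in the study of the Hessian of a cubic; see Adler's appendices to \cite{AR} and \cite[Section~2]{BFP}.

Most of the proof in \cite{Gounelas} is spent showing that \(Z\) is a smooth complete intersection isomorphic to \(\widetilde S\). That step uses an incidence variety over the space of all cubics, generic smoothness, and the results of Amerik and Huybrechts above. Two observations let us omit it. First, \(Z\) is the base locus of a linear system of hyperplane sections of \(X\times X\). When we cut by general members one at a time, any singularities lie in \(Z\), hence \emph{in the next hyperplane}, and the Lefschetz theorem in Milnor's book allows such singularities. Second, \(Z\) is compact, so a bijection on points already identifies \(S\) topologically with the quotient of \(Z\) by a free involution. Connectedness of \(S\) and \(\widetilde S\) is then a conclusion of the argument. Beyond standard foundations, we quote only the theorems of Bertini and Lefschetz, both of which are also used in \cite{Gounelas}.

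\subsection*{Notation}
All spaces carry the classical topology, so scheme structures play no role. The vector space \(V\) has dimension \(n+2\), and \(\PP(V)\) is its space of lines through the origin. A pair \((A,B)\) is \emph{\(k\)-connected} if, for \(0\le i\le k\), every map \((D^i,\partial D^i)\to(A,B)\) can be deformed into \(B\) keeping the boundary fixed. In that case \(\pi_i(B)\to\pi_i(A)\) is bijective for \(i<k\). If \((A,B)\) and \((B,C)\) are \(k\)-connected, then so is \((A,C)\).

\section{The second-type locus as a quotient}\label{sec:quotient}

Let \(g(u)=G(u,u,u)\) be the equation of \(X\). Since \(dg_u=3G(u,u,-)\), the Gauss map is \(\gamma([u])=[G(u,u,-)]\). If \(G(u,u,-)=0\), then both \(g\) and \(dg\) vanish at \(u\). Smoothness of \(X\) therefore gives
\begin{equation}\label{eqn:smooth}
G(u,u,-)\ne0\qquad\text{for all }u\in V\setminus\{0\}.
\end{equation}
The following linear algebra is well known; compare \cite[Section~6]{CG} and \cite[Sections~2 and~3]{Gounelas}. We prove it in full.

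\begin{lem}\label{lem:lines}
\leavevmode
\begin{enumerate}
\item A line \(L\subset X\) is of second type if and only if it contains points \([x],[y]\) with \(G(x,y,-)=0\).
\item If \(([x],[y])\in Z\), then \([x]\ne[y]\), the line \(L\) through these points lies in \(X\), and the ramification points of \(\gamma|_L\) are exactly \([x]\) and \([y]\).
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write \(L=\PP(U)\). From the two splittings, \(L\) is of second type exactly when \(H^1(N_{L/X}(-1))\ne0\). The normal bundle sequence of \(L\subset X\subset\PP(V)\), twisted by \(\OO_L(-1)\), is
\[
0\longrightarrow N_{L/X}(-1)\longrightarrow(V/U)\otimes\OO_L\longrightarrow\OO_L(2)\longrightarrow0,
\]
where \(w\in V/U\) is sent to the quadratic form \(u\mapsto3G(u,u,w)\) on \(U\). So \(H^1(N_{L/X}(-1))\) is the cokernel of \(V/U\to(\Sym^2U)^\vee\). It is therefore dual to the kernel of
\begin{equation}\label{eqn:kernel}
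\Sym^2U\longrightarrow V^\vee,\qquad xy\longmapsto G(x,y,-).
\end{equation}
As \(\dim U=2\), every element of \(\Sym^2U\) is a product \(xy\), and (1) follows.

(2) We have \([x]\ne[y]\) by \eqref{eqn:smooth}. For \(u=sx+ty\), the mixed terms vanish in the expansions
\[
g(u)=s^3g(x)+t^3g(y),\qquad
G(u,u,-)=s^2G(x,x,-)+t^2G(y,y,-).
\]
The first shows that \(L\subset X\). The second, with \eqref{eqn:smooth}, shows that \(G(x,x,-)\) and \(G(y,y,-)\) are linearly independent. Hence \(\gamma|_L\) is the map \([s:t]\mapsto[s^2:t^2]\) onto a line, which ramifies exactly at \([x]\) and \([y]\).
\end{proof}

\begin{prop}\label{prop:quotient}
The space \(\widetilde S\) is homeomorphic to \(Z\), and \(p\) is a two-sheeted covering map.
\end{prop}

\begin{proof}
Let \(\iota\) be the involution of \(Z\) exchanging the two points. By Lemma~\ref{lem:lines}, \(\iota\) has no fixed points, and sending a pair to the line \(L\) that it spans gives continuous maps
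\[
Z\longrightarrow\widetilde S,\quad([x],[y])\longmapsto(L,[x]),
\qquad\qquad
Z/\iota\longrightarrow S,\quad\{[x],[y]\}\longmapsto L.
\]
Both are bijective: every second-type line is spanned by a pair in \(Z\), and that pair is determined up to order as the ramification locus of \(\gamma|_L\). The sources are compact and the targets Hausdorff, so both maps are homeomorphisms. They identify \(p\) with \(Z\to Z/\iota\), which is a two-sheeted covering because \(\iota\) acts freely.
\end{proof}

\section{Simple connectedness of the Gauss cover}\label{sec:lefschetz}

We use the Lefschetz hyperplane theorem in the following classical form.

\begin{theorem}[{\cite[Theorem~7.4]{Milnor}}]\label{thm:lefschetz}
Let \(W\subset\PP^N\) be a closed algebraic subset, and let \(H\) be a hyperplane such that \(W\setminus H\) is empty or smooth of pure dimension \(k\). Then \((W,W\cap H)\) is \((k-1)\)-connected.
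\end{theorem}

Milnor words the hypothesis as the condition that \(H\) contain the singular points of the \(k\)-dimensional variety \(W\). His proof is Morse theory on the closed submanifold \(W\setminus H\subset\CC^N\), and it is unaffected if \(W\) is reducible or has components inside \(H\).

The next lemma is a known special case of the general Lefschetz theorems in \cite[Section~9]{FL} and \cite[Part~II, Section~1.2]{GM}. We do not need those theorems, since it follows directly from Theorem~\ref{thm:lefschetz}.

\begin{lem}\label{lem:base-locus}
Let \(M\subset\PP^N\) be a smooth projective variety of dimension \(m\), and let \(B\subset M\) be the common zero set of any \(c\le m\) linear forms. Then \((M,B)\) is \((m-c)\)-connected.
\end{lem}

\begin{proof}
Discarding redundant forms only lowers \(c\), so we may assume that they span a space \(E\) of dimension \(c\). Choose general elements \(h_1,\ldots,h_c\in E\) one after another, and put
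\[
M_j=M\cap\{h_1=\cdots=h_j=0\},\qquad\text{so that}\quad M_0=M,\quad M_c=B.
\]
The linear system \(E\) has no base points on \(M\setminus B\). In characteristic zero, a general member of a base-point-free linear system on a smooth quasi-projective variety is a smooth, possibly empty, divisor (Bertini's theorem, \cite[III, Corollary~10.9 and Remark~10.9.2]{Hartshorne}). By induction, each \(M_j\setminus B\) is empty or smooth of pure dimension \(m-j\).

For \(0\le j<c\), the hyperplane \(\{h_{j+1}=0\}\) contains \(B\), so its complement in \(M_j\) is an open subset of \(M_j\setminus B\). By Theorem~\ref{thm:lefschetz}, the pair \((M_j,M_{j+1})\) is \((m-j-1)\)-connected. Since \(m-j-1\ge m-c\) for all these \(j\), the pair \((M_0,M_c)\) is \((m-c)\)-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cubic \(X\) is a hyperplane section of the third Veronese embedding of \(\PP^{n+1}\), so \((\PP^{n+1},X)\) is \(n\)-connected by Theorem~\ref{thm:lefschetz}. Thus \(X\), and hence \(X\times X\), is connected and simply connected.

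Let \(e_1,\ldots,e_{n+2}\) be a basis of \(V\). In the Segre embedding \(X\times X\subset\PP(V\otimes V)\), the subset \(Z\) is the common zero set of the \(n+2\) linear forms \(x\otimes y\mapsto G(x,y,e_i)\). Lemma~\ref{lem:base-locus}, with \(m=2n\) and \(c=n+2\), shows that
\begin{equation}\label{eqn:connected}
(X\times X,Z)\text{ is }(n-2)\text{-connected}.
\end{equation}
As \(n-2\ge2\), the space \(Z\) is nonempty, connected and simply connected. By Proposition~\ref{prop:quotient}, \(p\colon\widetilde S\to S\) is a two-sheeted covering with total space homeomorphic to \(Z\). Therefore \(S\) is connected, \(p\) is its universal cover, and \(\pi_1(S)\simeq\ZZ/2\).
\end{proof}

The same argument gives information in the other dimensions and degrees.

\begin{cor}\label{cor:higher}
For every smooth cubic threefold, \(S\) and \(\widetilde S\) are connected. For every smooth cubic of dimension \(n\ge5\), we have \(\pi_2(S)\simeq\ZZ^2\) and \(\pi_i(S)=0\) for \(3\le i\le n-3\).
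\end{cor}

\begin{proof}
Proposition~\ref{prop:quotient} and \eqref{eqn:connected} hold for all \(n\ge3\), which gives the first statement. For \(2\le i\le n-3\) they give
\[
\pi_i(S)\simeq\pi_i(Z)\simeq\pi_i(X)^2\simeq\pi_i(\PP^{n+1})^2.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:etale}
The covering \(p\) is also \'etale in the algebraic sense. Give \(S\) its reduced structure. For \(L\in S\), the kernel of \eqref{eqn:kernel} has dimension \(h^1(\OO_L(-2))=1\), and it is spanned by a product \(xy\) with \([x]\ne[y]\). These kernels form a line bundle on \(S\), that is, a family of binary quadratic forms with nowhere vanishing discriminant. Its variety of roots is \(\widetilde S\), which is therefore finite and \'etale over \(S\). For a general cubic fourfold this is the cover of \cite[Remark~6.4.9]{Huybrechts}.
\end{rem}

\end{document}
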